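\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\large\bf QUANTUM STATE OF THE SOLITARY FERMI PULSE\\
AND THE NUMBER OF MODES OCCUPIED BY ITS PHOTONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fermi's equation of radiation damping assigns to the photon a solitary wave packet with a hyperbolic-secant envelope. We compare this packet with the quantized light of $N$ excited two-level atoms that decay collectively, and determine the whole $N$-photon state in Hilbert space norm as $N\to\infty$. The state is a coherent superposition of delayed Fock states of Fermi's packet, accompanied by squeezed pairs in Legendre modes with amplitudes $1/(l^2+l-1)$. The probability that the light lies in the span of Fermi's Fock states tends to $\pi/(2\sqrt3\,|\cos(\pi\sqrt5/2)|)=0.9730\ldots$ For full inversion the purity of one photon tends to $\pi^2/12$, which identifies a constant previously found numerically. No fixed number of temporal modes can hold the state. The least number that holds it with probability $1-\varepsilon$ is asymptotic to a multiple of $\ln N$, and we express the coefficient through complete elliptic integrals.
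\end{abstract}

The shape of the photons emitted in collective spontaneous decay is derived here from the quantum theory of the field. Rangelov \cite{R}, following Fermi \cite{F}, described the photon as a solitary packet with a hyperbolic-secant envelope. That envelope comes from a nonlinear equation for the atom alone, which does not supply a state of the quantized field. We shall find this state in (\ref{main}). From it we shall obtain the probability (\ref{fid}) that all photons have Fermi's form, the purity (\ref{pur}) of one photon, and the number (\ref{modes}) of modes that the light occupies. We take the quantized field as given and do not use the lattice of charges proposed in \cite{R}.

Our model is that of Dicke \cite{D}, with its usual rotating-wave and Markov approximations. There are $N+\nu-1$ two-level atoms in the symmetric state with $N$ excitations. The integer $\nu\ge1$ is fixed, and $\nu=1$ means full inversion. The atoms radiate into one channel, such as a waveguide, which is initially empty. If $\gamma$ is the decay rate of one atom, the $k$-th photon is emitted at the rate $\gamma r_k$, where $r_k=(k+\nu-1)(N+1-k)$. With the carrier frequency removed, the amplitude of emission at times $0=t_0<t_1<\dots<t_N$ is \cite{Pa,Pe}
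\begin{equation}\label{amp}
\prod_{k=1}^N\sqrt{\gamma r_k}\;e^{-\gamma r_k(t_k-t_{k-1})/2}.
\end{equation}
We use the time variable $s=N\gamma t-\ln N$ and regard the emitted state as a symmetric unit vector $\Psi_N\in L^2(\mathbb R^N)$. A mode is a function $v\in L^2(\mathbb R)$, with creation operator $a^\dagger(v)$. The state with all $N$ photons in this mode is $v^{\otimes N}$. Scalar products are antilinear in the first argument.

Let us recall Fermi's result. He added the radiation reaction of the mean dipole to the Schr\"odinger equation. For the amplitudes of the lower and upper levels this gives $\dot\lambda_1=A\lambda_1|\lambda_2|^2$ and $\dot\lambda_2=-A\lambda_2|\lambda_1|^2$, equations which reappeared in the neoclassical theory \cite{CJ}. Here $A=\gamma/2$ for one atom, and $A=N\gamma/2$ for $N$ atoms radiating together. The solutions are
\begin{equation}\label{fermi}
|\lambda_1|^2=F_T(s)=\frac1{1+e^{T-s}},\qquad
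|\lambda_1\lambda_2|=f_T(s)=\frac1{2\cosh\frac{s-T}2},
\end{equation}
where the delay $T$ is arbitrary. The second formula is the packet of \cite{R}. It satisfies $f_T^2=F_T'=F_T(1-F_T)$, so it is normalized. Since emission starts at $t=0$, we write $\Theta$ for multiplication by the indicator of $s>-\ln N$, and we put $\tilde v=\Theta v$.

For one atom, (\ref{amp}) is a decaying exponential without a rising front, so (\ref{fermi}) can be expected only for many atoms. The picture of a classical pulse with a random delay is old \cite{DG,HG,GH}. Malz, Trivedi and Cirac \cite{M} proved the large-$N$ limit of the atomic populations. Lemberger and M\o lmer \cite{LM} obtained the two-time correlation of the field by a continuum approximation, with about $90\%$ of the photons in one mode. Paulisch et al.\ \cite{Pa} found numerically that the exchange integral of two such pulses approaches $0.82$. Perarnau-Llobet, Gonz\'alez-Tudela and Cirac \cite{Pe} proposed approximations of the whole state by two or three modes, and saw their accuracy decrease with $N$. The state of the dominant mode was studied in \cite{Tz}. To our knowledge, neither the limit of the whole state nor the number of modes it requires has been determined.

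We begin by bringing Fermi's packet into the exact wave function. We have $r_{N+1}=0$ and $r_k-r_{k+1}=2k-N-1+\nu$. Summation by parts therefore gives
\[
\sum_k r_k(t_k-t_{k-1})=\sum_{i<j}|t_i-t_j|+\nu\sum_it_i .
\]
Let $\bar s$ be the mean of the $s_i$, and let $\chi$ be the indicator that all $s_i>-\ln N$. After symmetrization and the change of variable, (\ref{amp}) becomes the nonnegative function with
\begin{equation}\label{psi}
\Psi_N^2=\frac{(N+\nu-1)!}{(\nu-1)!\,N^{N+\nu}}\;\chi\,
\exp\Big(-\nu\bar s-\frac1N\sum_{i<j}|s_i-s_j|\Big).
\end{equation}
The pair factor is that of McGuire's bound state \cite{Mc}. Its connection with classical solitons is known in fibre and waveguide optics \cite{LH,Ma}.

Let $\widehat F(s)$ be the fraction of the $s_i$ that are at most $s$. Counting the pairs separated by $s$, we see that $N^{-1}\sum_{i<j}|s_i-s_j|=N\int\widehat F(1-\widehat F)\,ds$. For every $T$,
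\[
\widehat F(1-\widehat F)=\big[\widehat F(1-F_T)+F_T(1-\widehat F)\big]-f_T^2-(\widehat F-F_T)^2 .
\]
The integral of the square bracket is $-N^{-1}\sum_i\ln f_T(s_i)^2$. Consequently
\begin{equation}\label{id}
\exp\Big(-\frac1N\sum_{i<j}|s_i-s_j|\Big)=e^{N+W_T}\prod_if_T(s_i)^2,
\qquad W_T=N\!\int(\widehat F-F_T)^2ds .
\end{equation}
Inserting this in (\ref{psi}) and using Stirling's formula, we obtain, for every $T$,
\begin{equation}\label{exact}
\Psi_N=\mathcal C_N\,\chi\,e^{-\nu\bar s/2}\,e^{W_T/2}\,f_T^{\otimes N},
\qquad \mathcal C_N^2\sim\frac{\sqrt{2\pi/N}}{(\nu-1)!}.
\end{equation}

The quantity $W_T$ is the statistic of Anderson and Darling \cite{AD}, and we use their expansion of it. Put $u_T(s)=\tanh\frac{s-T}2$, so that $f_T^2\,ds=du_T/2$. Let $p_l$ be the Legendre polynomials, orthonormal for $du/2$ on $[-1,1]$, with $p_0=1$ and $p_1=\sqrt3\,u$. Then
\begin{equation}\label{AD}
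W_T=\sum_{l\ge1}\sigma_lZ_l^2,\qquad \sigma_l=\frac1{l(l+1)},\qquad
Z_l=\frac1{\sqrt N}\sum_ip_l(u_T(s_i)).
\end{equation}
Indeed, use $v=F_T(s)$ as the variable. The functions $\sqrt{\sigma_lv(1-v)}\,\frac d{dv}p_l(2v-1)$ form an orthonormal basis of $L^2(0,1)$. By partial integration, the coefficients of $\sqrt N(\widehat F-v)/\sqrt{v(1-v)}$ in this basis are $-\sqrt{\sigma_l}Z_l$. Thus (\ref{AD}) is Parseval's identity.

We need one estimate of the tail of $W=W_0$. Let $\mathbb E$ and $\mathbb P$ refer to independent $s_i$ with density $f_0^2$. For ordered $s_i$, the sum $\sum_{i<j}|s_i-s_j|$ contains the $k$-th gap with coefficient $k(N-k)$. The change of variables to the gaps and $\bar s$ has unit Jacobian. Hence (\ref{id}) gives, for any interval $I$,
\[
\mathbb E\big[e^W1_{\bar s\in I}\big]
=e^{-N}N!\,|I|\prod_{k=1}^{N-1}\frac N{k(N-k)}
=\frac{e^{-N}N^{N+1}}{N!}\,|I|\le\sqrt N\,|I|.
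\]
Take $I_j=[j/\sqrt N,(j+1)/\sqrt N)$ with $j\in\mathbb Z$. Since $\mathbb Ee^{\theta s_1}=\pi\theta/\sin\pi\theta$ for $|\theta|<1$, the expectations $\mathbb Ee^{\pm\sqrt N\bar s/2}$ are bounded. Therefore $\mathbb P(\bar s\in I_j)\le Ce^{-|j|/2}$. Here and below $C$ and $c$ are positive constants independent of $N$. H\"older's inequality on each event $\{\bar s\in I_j\}$ now yields
\begin{equation}\label{ui}
\mathbb E\,e^{3W/4}\le\sum_j\mathbb P(\bar s\in I_j)^{1/4}\le C .
\end{equation}

Next we construct the states with which $\Psi_N$ will be compared. For each $T$ the modes
\[
e_{l,T}=p_l(u_T)f_T,\qquad l=0,1,2,\ldots,
\]
form an orthonormal basis of $L^2(\mathbb R)$. We have $e_{0,T}=f_T$ and $\partial_Tf_T=e_{1,T}/\sqrt{12}$, so the mode $l=1$ describes a change of delay. As in the rigorous theory of Bose gases \cite{LNSS}, we record the particles outside the main mode in an auxiliary Fock space $\mathcal F$. Its creation operators are $b_l^\dagger$ with $l\ge1$, and its vacuum is $|0\rangle$. Let $\mathcal F'$ be the subspace in which the mode $l=1$ is empty. We call a vector \emph{finite} if it is a finite linear combination of monomials $\xi=b_{l_1}^\dagger\cdots b_{l_k}^\dagger|0\rangle$. For such a monomial and $N\ge k$ we define
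\begin{equation}\label{Phi}
\Phi_T(\xi)=\sqrt{\frac{N!}{(N-k)!\,N^k}}\;
a^\dagger(\tilde e_{l_1,T})\cdots a^\dagger(\tilde e_{l_k,T})\,\tilde f_T^{\otimes(N-k)},
\end{equation}
and we extend this linearly. For $g\in L^2(\mathbb R)$ of compact support we put
\begin{equation}\label{J}
J_N(g\otimes\xi)=\Big(\frac N{24\pi}\Big)^{1/4}\int g(T)\,e^{e^{-T}/2}\,\Phi_T(\xi)\,dT .
\end{equation}
Thus $g$ is the amplitude of the delay, and $\xi$ describes the photons outside the packet.

All calculations can be done with product states. For a sequence $h=(h_1,h_2,\ldots)$ with finitely many nonzero complex entries, let
\[
\phi_{T,h}=\Theta\Big(f_T+N^{-1/2}\sum_lh_le_{l,T}\Big),\qquad
\mathcal E(h)=\exp\Big(\sum_lh_lb_l^\dagger\Big)|0\rangle .
\]
The monomial $\xi$ is the derivative $\partial_{h_{l_1}}\cdots\partial_{h_{l_k}}\mathcal E(h)$ at $h=0$, and (\ref{Phi}) is the same derivative of $\phi_{T,h}^{\otimes N}$. By Cauchy's formula, every finite $\xi$ therefore has a representation
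\begin{equation}\label{cauchy}
\xi=\int\mathcal E(h)\,d\mu(h),\qquad \Phi_T(\xi)=\int\phi_{T,h}^{\otimes N}\,d\mu(h).
\end{equation}
Here $\mu$ is a finite complex measure on a finite-dimensional torus, independent of $N$ and $T$. If $\xi\in\mathcal F'$, we can take $h_1=0$ on this torus. Below, $h$ and $h'$ range over such tori.

Let $T$ and $T'=T+\delta$ lie in a fixed compact interval $I$, and write $\delta=y/\sqrt N$. An elementary integration gives
\begin{equation}\label{ff}
\langle f_T,f_{T'}\rangle=\frac{\delta/2}{\sinh(\delta/2)}=1-\frac{\delta^2}{24}+O(\delta^4).
\end{equation}
The modes depend smoothly on $T$. Hence $\langle e_{l,T},e_{l',T'}\rangle=\delta_{ll'}+O(\delta)$. For $l\ge2$ the products $\langle e_{l,T},f_{T'}\rangle$ and $\langle f_T,e_{l,T'}\rangle$ are $O(\delta^2)$. The cutoff $\Theta$ subtracts $e^{-(T+T')/2}/N+O(N^{-3/2})$ from the scalar product of two vectors $\phi$. Together these facts give
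\[
|\langle\phi_{T,h},\phi_{T',h'}\rangle|\le1-c\delta^2+C|\delta|N^{-1/2}+CN^{-1}.
\]
It follows, for fixed $m\ge0$ and large $N$, that
\begin{equation}\label{bd}
|\langle\phi_{T,h},\phi_{T',h'}\rangle|^{N-m}\le Ce^{-cy^2}.
\end{equation}
When $h_1=h_1'=0$, the same facts give
\begin{equation}\label{lim}
\langle\phi_{T,h},\phi_{T',h'}\rangle^{N-m}\longrightarrow
e^{-e^{-T}-y^2/24}\,\langle\mathcal E(h),\mathcal E(h')\rangle ,
\end{equation}
uniformly in $T$, $h$, $h'$ and bounded $y$.

By (\ref{cauchy}), these two relations carry over to $\langle\Phi_T(\xi),\Phi_{T'}(\xi')\rangle$. We shall use Schur's test, which bounds the norm of a Hermitian integral operator by the supremum of the integrals of the absolute values of its rows. With (\ref{bd}) it gives
\begin{equation}\label{G1}
\|J_N(g\otimes\xi)\|\le C\|g\|\qquad(\xi\in\mathcal F\text{ finite},\ g\in L^2(I)).
\end{equation}
For finite $\xi,\xi'\in\mathcal F'$ we use also (\ref{lim}), dominated convergence and $\int e^{-y^2/24}dy=\sqrt{24\pi}$. This gives
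\begin{align}
\|J_N(g\otimes\xi)\|^2&\le\big(\|\xi\|^2+o(1)\big)\|g\|^2,\label{G2}\\
\langle J_N(g\otimes\xi),J_N(g'\otimes\xi')\rangle&\longrightarrow\langle g,g'\rangle\langle\xi,\xi'\rangle .\label{G3}
\end{align}
Relation (\ref{G2}) comes from Schur's test and is uniform in $g\in L^2(I)$. In (\ref{G3}) the functions $g,g'$ are fixed, and we have used the continuity of translations in $L^2$.

We can now calculate the overlap with the emitted light. Let $h_1=0$. We use (\ref{exact}) with the same $T$ as in $\phi_{T,h}$, and shift all the $s_i$ by $T$:
\begin{equation}\label{ov}
\langle\phi_{T,h}^{\otimes N},\Psi_N\rangle
=\mathcal C_Ne^{-\nu T/2}\;\mathbb E\big[\chi_T\,e^{-\nu\bar s/2}\,e^{W/2}\,X\big].
\end{equation}
Here $\chi_T$ is the indicator that all $s_i>-\ln N-T$, and
\[
X=\prod_i\Big(1+N^{-1/2}\sum_l\bar h_l\,p_l(u_0(s_i))\Big).
\]
For finitely many real numbers $\theta_l$, independence gives
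\[
\mathbb E\big[\chi_Te^{i\sum\theta_lZ_l}\big]
=\Big(1-\frac{e^{-T}}N-\frac{\sum\theta_l^2}{2N}+o(N^{-1})\Big)^N .
\]
The same holds without $\chi_T$ and without the term $e^{-T}/N$. Thus the $Z_l$ converge jointly in law to independent standard normal variables $z_l$. Also $\chi_T$ converges jointly with them to an independent indicator of mean $e^{-e^{-T}}$.

The terms of (\ref{AD}) with $l>m$ have total mean $1/(m+1)$ for every $N$. So $W$ converges, jointly with these variables, to $\sum\sigma_lz_l^2$. By the law of large numbers, $\bar s\to0$ and $X-\exp\sum_l(\bar h_lZ_l-\bar h_l^2/2)\to0$ in probability.

It remains to justify the convergence of the expectation. Every moment of $X$ is bounded in $N$, because the $p_l$ are bounded and have mean zero. Every moment of $e^{-\nu\bar s/2}$ is bounded for large $N$, by the formula for $\mathbb Ee^{\theta s_1}$. By (\ref{ui}) and H\"older's inequality, the variable in (\ref{ov}) is therefore bounded in $L^{5/4}$, uniformly in $T$ and $h$. Its expectation converges boundedly to the Gaussian integral
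\begin{equation}\label{gauss}
e^{-e^{-T}}\,\sqrt2\,\prod_{l\ge2}(1-\sigma_l)^{-1/2}e^{\kappa_l\bar h_l^2/2},
\qquad \kappa_l=\frac{\sigma_l}{1-\sigma_l}=\frac1{l^2+l-1}.
\end{equation}
The factor $\sqrt2$ comes from $l=1$.

Introduce the probability density $q$ and the squeezed unit vector $\Omega\in\mathcal F'$ by
\begin{equation}\label{Om}
q(T)=\frac{e^{-\nu T-e^{-T}}}{(\nu-1)!},\qquad
\Omega=\prod_{l\ge2}(1-\kappa_l^2)^{1/4}\exp\Big(\frac{\kappa_l}2\,b_l^{\dagger2}\Big)|0\rangle .
\end{equation}
We have $1-\kappa_l^2=(1-2\sigma_l)/(1-\sigma_l)^2$ and
\[
\prod_{l\ge2}(1-2\sigma_l)=\prod_{l\ge2}\frac{(l-1)(l+2)}{l(l+1)}=\frac13 .
\]
Hence the product over $l\ge2$ in (\ref{gauss}) equals $3^{1/4}\langle\mathcal E(h),\Omega\rangle$. Moreover,
\[
\sqrt2\;3^{1/4}\Big(\frac N{24\pi}\Big)^{1/4}\mathcal C_N\longrightarrow\frac1{\sqrt{(\nu-1)!}} .
\]
Integration of (\ref{ov}) over $T$ and $h$ now gives
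\begin{equation}\label{weak}
\langle J_N(g\otimes\xi),\Psi_N\rangle\longrightarrow\langle g,\sqrt q\,\rangle\,\langle\xi,\Omega\rangle .
\end{equation}
Both $\Psi_N$ and $\sqrt q\otimes\Omega$ have norm one. Expanding the squared distance and using (\ref{G3}) and (\ref{weak}), we arrive at our first result. \emph{For every $g\in L^2(\mathbb R)$ of compact support and every finite $\xi\in\mathcal F'$,}
\begin{equation}\label{main}
\lim_{N\to\infty}\big\|\Psi_N-J_N(g\otimes\xi)\big\|=\big\|\sqrt q\otimes\Omega-g\otimes\xi\big\| .
\end{equation}

The right side is as small as we wish when $g$ and $\xi$ are truncations of $\sqrt q$ and $\Omega$. So (\ref{main}) determines the whole emitted state in norm. The delay has the coherent amplitude $\sqrt q$, and $q$ is the Gumbel density when $\nu=1$. The photons outside the packet come in pairs, with amplitudes $\kappa_l=\frac15,\frac1{11},\frac1{19},\ldots$ Their mean number in the limiting state is
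\[
\sum_{l\ge2}\frac{\kappa_l^2}{1-\kappa_l^2}=\sum_{l\ge2}\frac1{(l-1)l(l+1)(l+2)}=\frac1{18}.
\]
These pairs are the optical counterpart of the quantum depletion of a matter-wave soliton \cite{Ca,SA}.

We ask next how well the light can be described by Fermi's packets alone. Let $\Pi_N$ project onto the closed span of all the states $\tilde f_T^{\otimes N}$, $T\in\mathbb R$. Then $\|\Pi_N\Psi_N\|^2$ is the greatest fidelity with $\Psi_N$ of any superposition of these states. The vectors $J_N(g\otimes|0\rangle)$ belong to the span. We must show that no superposition, however rapidly its weights oscillate, can imitate the pairs.

Fix $T\in I$ and $l\ge2$, and write $u=u_T$. Let $\langle\cdot\rangle$ denote the mean with weight proportional to $\tilde f_T^2$. Put $\alpha=u-\langle u\rangle$ and $\beta=p_l-\langle p_l\rangle$. Both subtracted means are $O(1/N)$. For a polynomial $p$ write $[p]=a^\dagger(p(u)\tilde f_T)$, and define
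\[
R=[u\alpha][\beta]-[\alpha][u\beta].
\]
For any real $T'$, the function $\tilde f_{T'}$ is a constant multiple of $\tilde f_T/(1-\tau u)$, where $\tau=\tanh\frac{T'-T}2$. Let $M(p)=\langle p/(1-\tau u)\rangle$. Since $\alpha$ and $\beta$ have mean zero, $M(\alpha)=\tau M(u\alpha)$ and $M(\beta)=\tau M(u\beta)$. Therefore
\[
M(u\alpha)M(\beta)-M(\alpha)M(u\beta)=0 .
\]
This says that $R^\dagger\tilde f_{T'}^{\otimes N}=0$ for every $T'$. Hence $\Pi_NR=0$ on states of $N-2$ photons.

The polynomial $u^2-\frac13$ is a multiple of $p_2$, and $up_l$ is a combination of $p_{l-1}$ and $p_{l+1}$. It follows that
\[
R=\tfrac13[1][p_l]+\sum_{i,j\ge1}c_{ij}[p_i][p_j]+\frac1N\sum_{i,j\ge0}c'_{ij}[p_i][p_j].
\]
The sums are finite, and their coefficients are bounded in $N$ and in $T\in I$. Let $\xi=b_{l_1}^\dagger\cdots b_{l_k}^\dagger|0\rangle\in\mathcal F'$ with $k\ge1$. Take $l=l_1$ and apply $3N^{-1/2}R$ to $[p_{l_2}]\cdots[p_{l_k}]\tilde f_T^{\otimes(N-k-1)}$. Each factor $[1]$ contributes $\sqrt N(1+O(1/N))$. The result is therefore
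\[
\Phi_T(\xi)+N^{-1/2}\sum_jc_j(T,N)\,\Phi_T(\xi_j),
\]
with finitely many fixed monomials $\xi_j\in\mathcal F$ and bounded coefficients $c_j$. This vector is annihilated by $\Pi_N$. Integrating over $T$ and using (\ref{G1}), we find
\[
\|\Pi_NJ_N(g\otimes\xi)\|=O(N^{-1/2}).
\]
Thus $\Pi_N$ retains in the limit exactly the vacuum component of a finite vector. By (\ref{G3}) and (\ref{main}),
\[
\lim_{N\to\infty}\|\Pi_N\Psi_N\|^2=|\langle0|\Omega\rangle|^2=3^{-1/2}\prod_{l\ge2}(1-\sigma_l)^{-1}.
\]
With $\varphi=(1+\sqrt5)/2$, Euler's product and reflection formulas give
\[
\prod_{l\ge1}(1-\sigma_l)=\prod_{l\ge1}\frac{(l+\varphi)(l+1-\varphi)}{l(l+1)}
=\frac1{\Gamma(1+\varphi)\Gamma(2-\varphi)}=\frac{|\cos(\pi\sqrt5/2)|}\pi .
\]
Since $1-\sigma_1=1/2$, we obtain our second result. \emph{For every fixed $\nu$, the best fidelity of a superposition of Fermi's Fock states with the emitted light satisfies}
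\begin{equation}\label{fid}
\lim_{N\to\infty}\|\Pi_N\Psi_N\|^2=\frac{\pi}{2\sqrt3\,|\cos(\pi\sqrt5/2)|}=0.9730\ldots
\end{equation}

An observer who measures only a few photons sees neither the pairs nor the coherence between delays. To show this, let $O$ be an operator on the first $m$ photons, with $\|O\|\le1$. Its matrix element between two product states is
\[
\langle\phi_{T,h}^{\otimes m},O\phi_{T',h'}^{\otimes m}\rangle\,\langle\phi_{T,h},\phi_{T',h'}\rangle^{N-m}.
\]
The first factor is bounded. For bounded $y$ it differs from $\langle f_T^{\otimes m},Of_T^{\otimes m}\rangle$ by $o(1)$, uniformly in $O$. By (\ref{bd}) and (\ref{lim}), the expectation of $O$ in $J_N(g\otimes\xi)$ therefore tends to
\[
\|\xi\|^2\int|g(T)|^2\langle f_T^{\otimes m},Of_T^{\otimes m}\rangle\,dT,
\]
again uniformly in $O$. Now (\ref{main}) shows that \emph{the $m$-photon density matrix of $\Psi_N$ converges in trace norm,}
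\begin{equation}\label{rho}
\rho_N^{(m)}\longrightarrow\int q(T)\,\big(|f_T\rangle\langle f_T|\big)^{\otimes m}\,dT .
\end{equation}
This justifies the picture of randomly delayed pulses \cite{HG,GH,LM} for any fixed number of photons.

For $\nu=1$, the difference $\delta$ of two independent delays has the density $f_0(\delta)^2$. Using (\ref{ff}), we find that \emph{for full inversion}
\begin{equation}\label{pur}
\lim_{N\to\infty}\operatorname{Tr}\big(\rho_N^{(1)}\big)^2
=\int_{-\infty}^\infty\frac{\delta^2\,d\delta}{4\sinh^2\delta}=\frac{\pi^2}{12}.
\end{equation}
This trace is the exchange integral of \cite{Pa}, whose numerical value $0.82$ is thereby explained. It is shown there that two such pulses, with $n=2N$ photons in all, give an interferometer the quantum Fisher information $\frac12n^2\operatorname{Tr}(\rho_N^{(1)})^2+n$. The coefficient $0.41$ of $n^2$ reported in \cite{Pa} is therefore $\pi^2/24$ in the limit.

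We turn finally to the number of modes. By (\ref{rho}), a few modes contain most of the photons, but an approximation of the state must contain all of them at once. For a subspace $V\subset L^2(\mathbb R)$ with orthogonal projector $P$, the probability that all photons lie in $V$ is $\|P^{\otimes N}\Psi_N\|^2$. For $0<\varepsilon<1$, let $D_N(\varepsilon)$ be the least dimension of a subspace for which this probability is at least $1-\varepsilon$. The subspace is arbitrary and may depend on $N$.

Let $Q(L)$ be the largest integral of $q$ over an interval of length $L$. The function $Q$ is continuous and increases strictly from $0$ to $1$. Since $q$ is unimodal, $Q(L)$ also bounds the integral of $q$ over every measurable set of measure at most $L$. Define $L_\varepsilon$ by $Q(L_\varepsilon)=1-\varepsilon$.

We first need the distance of one packet from the span of others. For $w\in L^2(\mathbb R)$, let $G_w(T)=\int w(s)f_T(s)\,ds$. Its Fourier transform is $\pi\widehat w(k)/\cosh\pi k$. Let $H$ be the Hardy space of the strip $|\operatorname{Im}z|<\pi$, with squared norm equal to the sum of the integrals of $|G|^2$ over the two boundary lines. By the Paley--Wiener theorem, $H$ consists of the functions for which
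\[
\|G\|_H^2=\frac1\pi\int\cosh(2\pi k)\,|\widehat G(k)|^2\,dk
\]
is finite. Since $1\le\cosh(2\pi k)/\cosh^2(\pi k)\le2$, the map $w\mapsto G_w$ is a bijection onto $H$, and
\begin{equation}\label{hardy}
2\pi^2\|w\|^2\le\|G_w\|_H^2\le4\pi^2\|w\|^2 .
\end{equation}
For distinct real $T_1,\dots,T_n$, put $B(z)=\prod_j\tanh\frac{z-T_j}4$. This function is bounded and holomorphic in the strip, has modulus one on its boundary, and has there only the simple zeros $T_j$. So the functions in $H$ that vanish at all $T_j$ are exactly the products $BG$ with $G\in H$, and $\|BG\|_H=\|G\|_H$.

The distance of $f_T$ from the span of the $f_{T_j}$ is the supremum of $|G_w(T)|/\|w\|$ over the nonzero $w$ with all $G_w(T_j)=0$. Write $G_w=BG_{w'}$. By (\ref{hardy}), the ratio $\|w'\|/\|w\|$ lies between $2^{-1/2}$ and $2^{1/2}$. Also $|G_{w'}(T)|\le\|w'\|$, with equality for $w'=f_T$. Therefore
\begin{equation}\label{dist}
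\tfrac12B(T)^2\le\operatorname{dist}\big(f_T,\operatorname{span}\{f_{T_j}\}\big)^2\le2B(T)^2 .
\end{equation}

The substitution $x=e^{T/2}$ turns $B$ into $\prod_j(x-x_j)/(x+x_j)$. The problem of making it small on an interval is thus Zolotarev's problem. We quote its solution from \cite[\S\S50--51]{Ak} and \cite[Section 3]{BT}. The minimum
\[
\zeta_n(L)=\min_{T_1,\dots,T_n\in\mathbb R}\ \max_{0\le T\le L}B(T)^2
\]
is the Zolotarev number of the intervals $[1,e^{L/2}]$ and $[-e^{L/2},-1]$. It is attained at distinct points $T_j$, and
\begin{equation}\label{zol}
e^{-n/d(L)}\le\zeta_n(L)\le4e^{-n/d(L)},\qquad
d(L)=\frac{K\big(\sqrt{1-e^{-L}}\big)}{2\pi K\big(e^{-L/2}\big)} .
\end{equation}
Here $K(k)=\int_0^{\pi/2}(1-k^2\sin^2\theta)^{-1/2}d\theta$ is the complete elliptic integral.

To bound $D_N$ from above, take $L>L_\varepsilon$ and $\eta>0$. Let $I$ be an interval of length $L$ with $\int_Iq=Q(L)$, and put $n=\lceil(1+\eta)d(L)\ln N\rceil$. Let $U_N$ be the span of the $n$ packets at the minimizing points for $I$. By (\ref{dist}) and (\ref{zol}),
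\[
\sup_{T\in I}\operatorname{dist}(f_T,U_N)^2\le8N^{-1-\eta}.
\]
The packets with $T\in I$ span a dense subspace of $L^2$, because a holomorphic function $G_w$ that vanishes on $I$ is zero. Hence $\operatorname{dist}(v,U_N)\to0$ for every $v\in L^2$, uniformly on compact sets. This applies in particular to $v=e_{l,T}$ with $T\in I$.

Choose $V=\Theta U_N$ and write $P^\perp=1-P$. We have shown that $\|P^\perp\phi_{T,h}\|=o(N^{-1/2})$, uniformly in $T\in I$ and $h$. Now $1-P^{\otimes N}\le\sum_iP_i^\perp$, where $P_i^\perp$ acts on the $i$-th photon. By (\ref{bd}),
\[
\Big|\Big\langle\phi_{T,h}^{\otimes N},\sum_iP_i^\perp\,\phi_{T',h'}^{\otimes N}\Big\rangle\Big|
\le N\,\|P^\perp\phi_{T,h}\|\,\|P^\perp\phi_{T',h'}\|\,Ce^{-cy^2}=o(1)\,e^{-cy^2}.
\]
Put $Y_N=J_N(\sqrt q\,1_I\otimes\xi)$, with a finite unit vector $\xi\in\mathcal F'$. By (\ref{cauchy}) and Schur's test, $(1-P^{\otimes N})Y_N\to0$. Also $\|Y_N\|^2\to Q(L)$ by (\ref{G3}), and $\langle Y_N,\Psi_N\rangle\to Q(L)\langle\xi,\Omega\rangle$ by (\ref{weak}). The Cauchy--Schwarz inequality gives
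\[
\liminf_{N\to\infty}\|P^{\otimes N}\Psi_N\|^2\ge Q(L)\,|\langle\xi,\Omega\rangle|^2 .
\]
The right side exceeds $1-\varepsilon$ when $\xi$ is close to $\Omega$. Thus $D_N(\varepsilon)\le n$ for large $N$.

To bound $D_N$ from below, take $0<L<L_\varepsilon$ and $0<\eta<1/2$. For each $N$ let $V$ be any subspace of dimension $n\le(1-2\eta)d(L)\ln N$. For an arbitrary compact interval $I$, consider the compact set
\[
S=\{T\in I:\ \|P^\perp f_T\|^2\le N^{-1+\eta}\}.
\]
We claim that its Lebesgue measure $|S|$ is less than $L$ for large $N$.

Suppose that $|S|\ge L$. Choose points $\tau_0,\dots,\tau_n\in[0,L]$ that maximize $\prod_{i<j}\tanh^2\frac{\tau_i-\tau_j}4$. Each $\tau_i$ maximizes this product when the others are held fixed. Therefore
\[
\prod_{j\ne i}\tanh^2\frac{\tau_i-\tau_j}4\ge\zeta_n(L)\ge N^{-1+2\eta}\qquad\text{for every }i.
\]
Choose $T_i\in S$ with $|S\cap(-\infty,T_i]|=\tau_i$. Then $|T_i-T_j|\ge|\tau_i-\tau_j|$. By (\ref{dist}), each $f_{T_i}$ has squared distance at least $\frac12N^{-1+2\eta}$ from the span of the other $n$ packets.

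Since $\dim V=n$, some combination $v=\sum_{i=0}^na_if_{T_i}$ with $\max_i|a_i|=1$ is orthogonal to $V$. It satisfies
\[
\tfrac12N^{-1+2\eta}\le\|v\|^2=\|P^\perp v\|^2\le(n+1)^2N^{-1+\eta}.
\]
This is impossible for large $N$, because $n=O(\ln N)$. The claim follows.

We have $\|\phi_{T,h}-f_T\|\le CN^{-1/2}$ and $\|\phi_{T,h}\|^2\le1+C/N$. For $T\in I\setminus S$ and large $N$, it follows that $\|P^\perp\phi_{T,h}\|^2\ge\frac14N^{-1+\eta}$, and so
\[
\|P^{\otimes N}\phi_{T,h}^{\otimes N}\|^2\le\exp\big(C-N^\eta/4\big).
\]
Let $\xi\in\mathcal F'$ again be a finite unit vector. The last bound shows that $P^{\otimes N}J_N(\sqrt q\,1_{I\setminus S}\otimes\xi)\to0$. The uniform estimate (\ref{G2}) and the claim give $\|J_N(\sqrt q\,1_S\otimes\xi)\|^2\le Q(L)+o(1)$. By (\ref{main}),
\[
\limsup_{N\to\infty}\|P^{\otimes N}\Psi_N\|\le\sqrt{Q(L)}+\big\|\sqrt q\otimes\Omega-\sqrt q\,1_I\otimes\xi\big\| .
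\]
The last term can be made arbitrarily small by the choice of $I$ and $\xi$. Since $Q(L)<1-\varepsilon$, we conclude that $D_N(\varepsilon)>(1-2\eta)d(L)\ln N$ for large $N$.

Letting $\eta\to0$ and $L\to L_\varepsilon$ in the two bounds, we obtain our last result. \emph{For every fixed $\nu$ and every $0<\varepsilon<1$,}
\begin{equation}\label{modes}
\lim_{N\to\infty}\frac{D_N(\varepsilon)}{\ln N}
=\frac{K\big(\sqrt{1-e^{-L_\varepsilon}}\big)}{2\pi K\big(e^{-L_\varepsilon/2}\big)},
\end{equation}
\emph{where $L_\varepsilon$ is the length of the shortest interval of delays that has probability $1-\varepsilon$ under $q$.}

For full inversion the best interval has equal values of $q$ at its ends. This gives
\[
Q(L)=(1-e^{-L})\exp\Big(-\frac L{e^L-1}\Big).
\]
For example, $\varepsilon=0.01$ gives $L_\varepsilon\approx6.63$, and the limit (\ref{modes}) is about $0.48$. Since $\varepsilon$ is arbitrary, the probability that all photons lie in any $o(\ln N)$ modes tends to zero. In particular, the fidelity of the two-mode and three-mode states of \cite{Pe} must vanish as $N\to\infty$, however their modes are chosen.

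These results fix the sense in which an emitted photon has the solitary form (\ref{fermi}). The form does not describe the photon of a single atom. For many atoms it becomes exact for any fixed number of photons, provided that they share one random delay. For the whole pulse it holds with the probability (\ref{fid}), and the remainder consists of the pairs in (\ref{Om}). The logarithmic growth of the number of modes is caused by the quantum uncertainty of the delay, and the pairs do not affect its coefficient.

Our statements are limits as $N\to\infty$ within the model (\ref{amp}), and we have not estimated their rates of convergence. They concern the longitudinal form of the photon. Its transverse form is set by the channel into which the atoms radiate, so the needle cross section proposed in \cite{R} is not a consequence of Fermi's packet.

\begin{thebibliography}{99}
\bibitem{R} J. M. Rangelov, \emph{Physical model of the fluctuating vacuum and the photon as its elementary excitation}, arXiv preprint (October 2002).
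\bibitem{F} E. Fermi, Rend. Accad. Lincei \textbf{5}, 795 (1927).
\bibitem{D} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{Pa} V. Paulisch, M. Perarnau-Llobet, A. Gonz\'alez-Tudela and J. I. Cirac, Phys. Rev. A \textbf{99}, 043807 (2019); arXiv:1805.00712.
\bibitem{Pe} M. Perarnau-Llobet, A. Gonz\'alez-Tudela and J. I. Cirac, \emph{Multimode Fock states with large photon number: effective descriptions and applications in quantum metrology}, arXiv:1910.03323.
\bibitem{CJ} M. D. Crisp and E. T. Jaynes, Phys. Rev. \textbf{179}, 1253 (1969).
\bibitem{DG} V. Degiorgio and F. Ghielmetti, Phys. Rev. A \textbf{4}, 2415 (1971).
\bibitem{HG} F. Haake and R. J. Glauber, Phys. Rev. A \textbf{5}, 1457 (1972).
\bibitem{GH} M. Gross and S. Haroche, Phys. Rep. \textbf{93}, 301 (1982).
\bibitem{M} D. Malz, R. Trivedi and J. I. Cirac, Phys. Rev. A \textbf{106}, 013716 (2022); arXiv:2202.05197.
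\bibitem{LM} B. Lemberger and K. M\o lmer, \emph{Radiation eigenmodes of Dicke superradiance}, arXiv:2009.11687.
\bibitem{Tz} O. Tziperman et al., \emph{The quantum state of light in collective spontaneous emission}, arXiv:2306.11348.
\bibitem{Mc} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{LH} Y. Lai and H. A. Haus, Phys. Rev. A \textbf{40}, 844 and 854 (1989).
\bibitem{Ma} S. Mahmoodian, G. Calaj\'o, D. E. Chang, K. Hammerer and A. S. S\o rensen, Phys. Rev. X \textbf{10}, 031011 (2020).
\bibitem{AD} T. W. Anderson and D. A. Darling, Ann. Math. Statist. \textbf{23}, 193 (1952).
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Comm. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{Ca} Y. Castin, \emph{Internal structure of a quantum soliton and classical excitations due to trap opening}, arXiv:0807.2194.
\bibitem{SA} W. Sroyngoen and J. R. Anglin, \emph{Soliton resuscitations: asymmetric revivals of the breathing mode of an atomic bright soliton in a harmonic trap}, arXiv:2502.09016.
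\bibitem{Ak} N. I. Akhiezer, \emph{Elements of the Theory of Elliptic Functions} (American Mathematical Society, 1990).
\bibitem{BT} B. Beckermann and A. Townsend, \emph{On the singular values of matrices with displacement structure}, arXiv:1609.09494.
\end{thebibliography}

\end{document}
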